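\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}

\def\AA{{\cal A}}
\def\BB{{\cal B}}
\def\QQ{{\cal Q}}
\def\C{{\mathbf C}}
\def\T{{^{\sf T}}}
\def\eps{\varepsilon}
\def\hom{\hbox{\rm hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\begin{document}

\title{Reflection positivity on two nodes, factorial rank connectivity,
and homomorphism of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the characterization of weighted homomorphism functions by Freedman,
Lov\'asz and Schrijver, reflection positivity is shown to be needed only for
one and two labeled nodes. At the same time, the exponential bound on the
rank can be replaced by a single inequality: for some $k$, the $k$-th
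connection matrix has rank less than the $k$-th Bell number. Both conditions
are best possible. With $k!$ in place of the Bell number, they characterize
the partition functions of nested random cluster models.
\end{abstract}

\section{Introduction}

Counting homomorphisms into a fixed weighted graph $H$ gives a graph
parameter $\hom(.,H)$. Colorings, independent sets and spin systems with
finitely many states all lead to parameters of this kind. Freedman, Lov\'asz
and Schrijver \cite{FLS} found a way to recognize them without knowing $H$.
They glue pairs of graphs along $k$ labeled nodes, and record the values of a
parameter $f$ on the results in a {\it connection matrix} $M(f,k)$. By their
theorem, a multiplicative $f$ is a homomorphism function exactly when all
these matrices are positive semidefinite and their ranks grow at most
exponentially.

How much of these two infinite lists of conditions is needed? Lov\'asz and
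Szegedy \cite{LSz} keep positivity for all $k$. They show that if $M(f,2)$
has finite rank, then $f$ counts homomorphisms into a graph with random edge
weights. Other characterizations give up positivity, and allow more general
weights in return. Schrijver \cite{Sch} treats complex edge weights without
node weights, and Cai and Govorov \cite{CG} treat arbitrary fields by passing
from matrices to tensors. For gluing along edges, the parameters of
exponentially bounded rank were recently determined by Whistler \cite{W}.

We keep the original conclusion, with positive node weights and real edge
weights, and derive it from the following two conditions.

\smallskip

(a) The matrices $M(f,1)$ and $M(f,2)$ are positive semidefinite.

\smallskip

(b) For at least one $k$, the rank of $M(f,k)$ is less than the Bell number
$B_k$, the number of partitions of a $k$-element set.

\smallskip

One label is not enough in (a), and the random cluster model shows that (b)
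cannot be relaxed. We also determine what lies beyond this threshold. If
$B_k$ is replaced by $k!$, then we get exactly the models obtained by nesting
random cluster models a finite number of times (Section \ref{MODELS}). The
bound $k!$ is optimal up to an exponential factor. With positivity for up to
five labels, there are no further parameters until the rank reaches
$k^{(2-o(1))k}$, and the exponent $2$ is optimal too.

The proof starts from the algebra of graphs introduced in \cite{FLS}. With
more than two labels this algebra is no longer known to be semisimple. We use
instead an infinite edge-colored complete graph built from the idempotents on
two labels, together with its automorphism group.

\section{Cluster models, rank connectivity and partial positivity}

\subsection{Weighted graphs and cluster models}\label{MODELS}

Graphs may have parallel edges but no loops. We write $[k]=\{1,\dots,k\}$ and
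$(t)_n=t(t-1)\cdots(t-n+1)$. A {\it weighted graph} $H$ consists of a finite,
possibly empty set $\Sigma$ of nodes, numbers $\alpha_a>0$ $(a\in\Sigma)$,
and a real symmetric matrix $(\beta_{ab})_{a,b\in\Sigma}$. For
$\sigma:V(G)\to\Sigma$ put
\[
Z(G,\sigma)=\prod_{v\in V(G)}\alpha_{\sigma(v)}
\prod_{uv\in E(G)}\beta_{\sigma(u)\sigma(v)},
\qquad \hom(G,H)=\sum_\sigma Z(G,\sigma).
\]
We also call $H$ a {\it cluster model of depth $0$}, and its nodes
{\it states}.

A {\it cluster model of depth $d\ge1$} consists of cluster models
$Z_1,\dots,Z_m$ of depth $d-1$ with disjoint state sets
$\Sigma_1,\dots,\Sigma_m$, real {\it multiplicities} $t_1,\dots,t_m\ge1$, and
a real symmetric matrix $\beta$ indexed by the new state set
$\Sigma=\bigcup_j\Sigma_j$. For $\sigma:V(G)\to\Sigma$ we define
\begin{equation}\label{MODEL}
Z(G,\sigma)=\sum_\Pi\ \prod_{j=1}^m(t_j)_{n_j}
\prod_{uv\in\delta(\Pi)}\beta_{\sigma(u)\sigma(v)}
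\prod_{X\in\Pi}Z_{j(X)}(G[X],\sigma|_X).
\end{equation}
Here $\Pi$ ranges over the partitions of $V(G)$ such that $\sigma$ maps each
class $X$ into a single set $\Sigma_{j(X)}$. The number of classes with
$j(X)=j$ is $n_j$, and $\delta(\Pi)$ is the set of edges between different
classes. The {\it partition function} of the model is
$\sum_\sigma Z(G,\sigma)$.

If the multiplicities on all levels are integers, then this is a homomorphism
function. Its target is formed from $t_j$ copies of the target of each $Z_j$,
by joining nodes in different copies with the weight that $\beta$ assigns to
their states. Graph polynomials obtained by repeated branching of this kind
were studied by Garijo, Goodall and Ne\v{s}et\v{r}il \cite{GGN}.

\subsection{Connection matrices with few labels}

We use the terminology of \cite{FLS}. Graph parameters are real valued. A
parameter is {\it multiplicative} if it is $1$ on the graph with no nodes and
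turns disjoint unions into products. A {\it $k$-labeled graph} has $k$
distinct nodes labeled by $[k]$. The product $G_1G_2$ arises from the
disjoint union by identifying equally labeled nodes. The matrix $M(f,k)$ is
indexed by the $k$-labeled graphs and has entries $f(G_1G_2)$; its rank is
denoted by $r_f(k)$.

We call $f$ {\it $p$-positive} if $M(f,k)$ is positive semidefinite for all
$k\le p$. Thus reflection positivity means $p$-positivity for every $p$.

\subsection{Connection matrices of cluster models}

\begin{theorem}\label{EASY}
The partition function $f$ of a cluster model is multiplicative and
$2$-positive, and $(r_f(k)/k!)^{1/k}\to0$. If all multiplicities are at least
$p-1$, then $f$ is $p$-positive.
\end{theorem}

\begin{proof}
First let the multiplicities be large integers, and let $H$ be the target
described above. The {\it pattern} of a map $[k]\to V(H)$ records the states
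of the images and, for each of the $d$ levels, which images lie in the same
copy. Maps with the same pattern differ by an automorphism of $H$. Hence
\begin{equation}\label{PATTERN}
f(G_1G_2)=\sum_\xi\mu_\xi\,g_\xi(G_1)g_\xi(G_2).
\end{equation}
Here $\mu_\xi$ is the total node weight of the maps with pattern $\xi$, and
$g_\xi(G)$ is the total weight of the extensions of one such map to $G$,
leaving out the weights of the labeled nodes.

Sorting the extensions by their patterns shows that $g_\xi(G)$ is a
polynomial in the multiplicities. The number $\mu_\xi$ is a product of node
weights and of factors $(t)_n$, where $t$ is a multiplicity and $n\le k$. So
(\ref{PATTERN}) holds for all real multiplicities. For $k=0$ it gives
multiplicativity. It gives the positivity assertions because $(t)_n\ge0$ for
$t\ge n-1$.

Finally, $r_f(k)$ is at most $|\Sigma|^k$ times the number of chains of $d$
partitions of $[k]$, each refining the previous one. The exponential
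generating function of these chains is obtained by iterating $e^x-1$, so it
is an entire function. This gives the limit.
\end{proof}

Our main result is the converse, and its analogue for depth $0$.

\begin{theorem}\label{MAIN}
Let $f$ be a multiplicative, $2$-positive graph parameter.

{\rm(a)} If $r_f(k)<B_k$ for some $k$, then $f=\hom(.,H)$ for a weighted
graph $H$.

{\rm(b)} If $r_f(k)<k!$ for some $k$, then $f$ is the partition function of a
cluster model.
\end{theorem}

Both conditions are also necessary. For (b) this is Theorem \ref{EASY}, and
for (a) we have $r_f(k)\le|V(H)|^k<B_k$ for large $k$. The graph constructed
in (a) has at most $\liminf r_f(n)^{1/n}$ nodes.

A few more labels extend (b) to a much larger range.

\begin{theorem}\label{FIVE}
A multiplicative, $5$-positive graph parameter $f$ either is the partition
function of a cluster model, or satisfies $r_f(k)\ge k^{(2-o(1))k}$.
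\end{theorem}

\section{Examples}

The examples show to what extent the hypotheses are needed.

\begin{example}[One label]
Let $H$ be a $4$-cycle with node weights $1$ and edge weights $i,-i,i,-i$ in
this order, and let $f=\hom(.,H)$. A rotation conjugates the weights, so $f$
is real. The weight-preserving automorphisms are transitive on the nodes, so
$f(G_1G_2)=f(G_1)f(G_2)/4$ for $1$-labeled graphs. Thus $f$ is $1$-positive
and $r_f(k)\le4^k$. But its value on a double edge is $-8$, so it does not
come from any cluster model. The parameter $(-1)^{|V(G)|}$ shows that the
condition on $M(f,1)$ cannot be dropped either.
\end{example}

To bound ranks from below we use a simple remark. Suppose that for all graphs
$G$ with node set $[k]$,
\begin{equation}\label{CHAR}
f(G)=\sum_W c_W\prod_{uv\in E(G)}W_{uv},
\end{equation}
where $W$ ranges over $N$ distinct symmetric matrices with zero diagonal, and
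all $c_W\ne0$. Distinct characters of a monoid are linearly independent, so
the submatrix of $M(f,k)$ indexed by these graphs has rank $N$.

\begin{example}[Random clusters]\label{POTTS}
Fix $p\ge2$ and a nonintegral $t>p$. Let
\[
f_b(G)=\sum_\Pi(t)_{|\Pi|}\,b^{|E(G)\setminus\delta(\Pi)|}.
\]
This is a form of the Tutte polynomial. It comes from a model of depth $1$
with one state, so it is $p$-positive. By (\ref{PATTERN}) and (\ref{CHAR}),
$r_{f_2}(k)=B_k$ for every $k$, so $f_2$ is not a homomorphism function.
Hence the bound in Theorem \ref{MAIN}(a) is sharp for every $k$, even if
positivity is assumed for any fixed number of labels.

The product $f_2f_3$ is $p$-positive by Schur's product theorem. Its $k$-th
connection matrix has rank $B_k^2=k^{(2-o(1))k}$, where the lower bound comes
from (\ref{CHAR}). By Theorem \ref{EASY} it does not come from a cluster
model. So the exponent $2$ in Theorem \ref{FIVE} is sharp, again for any
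fixed number of labels.
\end{example}

\begin{example}[Trees]\label{TREES}
We construct a multiplicative, $2$-positive $f$ with $r_f(k)\le C^kk!$ that
does not come from a cluster model. Thus Theorem \ref{MAIN}(b) is sharp up to
an exponential factor, and Theorem \ref{FIVE} fails for two labels. The
weights are a decorated version of a measure on trees due to Harman, Nekrasov
and Snowden \cite{HNS}.

A {\it two-graph} is a family of triples, called {\it odd}, such that every
$4$-set contains an even number of them. Equivalently, there are signs
$s(a,b)=\pm1$ on the pairs such that the odd triples are those with product
$-1$. These signs are unique up to {\it switching},
$s(a,b)\mapsto\xi_a\xi_bs(a,b)$ with $\xi_a=\pm1$. Let $\Omega$ be the
two-graph on the six diagonals of the icosahedron given by the signs of inner
products. Its automorphism group is transitive, and the odd triples through a
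point form a pentagon on the other five. Every isomorphism between induced
subgraphs of a pentagon extends to an automorphism, so the same holds for
subsets of $\Omega$.

A {\it $V$-tree} is a tree without nodes of degree $2$, with a map of $V$
onto its leaves, and with an injection of the edges at each inner node $x$
into $\Omega$, given up to an automorphism of $\Omega$. Let $N_x$ be the
number of injections in this class. If $T$ has $L\ge1$ leaves, put
\[
\mu(T)=6\cdot5^{-L}\prod_x(-N_x/30);
\]
for the empty tree put $\mu=1$. We restrict $T$ to a subset of $V$ by taking
the spanned subtree and suppressing nodes of degree $2$. If a $V_1$-tree
$T_1$ and a $V_2$-tree $T_2$ have the same restriction $T_0$ to
$V_1\cap V_2$, then
\begin{equation}\label{AMALG}
\sum_T\mu(T)=\mu(T_1)\mu(T_2)/\mu(T_0),
\end{equation}
summed over the $(V_1\cup V_2)$-trees that restrict to both.

It suffices to check this when $V_2\setminus V_1$ is a single point. The
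factor by which $\mu$ changes when a point is added is the total weight of
the placements that give the new tree. The point can be placed at an old leaf
(weight $1$), in an unused direction at an inner node (weight $1/5$), or in
one of the four side directions at a new node subdividing an edge (weight
$-1/5$ each). A second leaf has weight $1/5$.

The placements in a branch, that is, on an edge or beyond it, have total
weight $1/5$. This follows by induction from $-4/5+1=-4/5+5/5=1/5$. So a
direction unused in $T_0$ has weight $1/5$ whether $T_1$ uses it or not.
Suppose that $T_1$ subdivides an edge of $T_0$ by $j$ nodes. Two of the four
side directions give an odd triple and two an even one, so each parity gets
weight $2j/5-2(j+1)/5=-2/5$, as it does in $T_0$. If $T_0$ is a single leaf
or empty, use that a leaf and the branch starting from it have weights $1$
and $1/5$. This proves (\ref{AMALG}).

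Call three leaves odd if their directions at the node where their paths meet
are odd in $\Omega$. This is a two-graph. Choose signs $s_T$ for it, and let
$s_T(u,v)=0$ if $u$ and $v$ lie at the same leaf. If all degrees of $G$ are
even, define
\[
f(G)=\sum_T\mu(T)\prod_{uv\in E(G)}s_T(u,v),
\]
summed over all $V(G)$-trees; switching does not affect the product.
Otherwise let $f(G)=0$. By (\ref{AMALG}),
\[
f(G_1G_2)=\sum_{Y\subseteq[k]}\ \sum_{[k]\text{-trees }T_0}
\mu(T_0)\,g_{Y,T_0}(G_1)\,g_{Y,T_0}(G_2).
\]
Here $g_{Y,T_0}(G)=0$ unless $Y$ is the set of nodes of odd degree. In that
case it is the sum of $\mu(T)\mu(T_0)^{-1}\prod_{uv} s_T(u,v)$ over the
extensions $T$ of $T_0$, with $s_T$ switched so as to extend $s_{T_0}$. For
$k\le2$ all $\mu(T_0)$ are positive, so $f$ is multiplicative and
$2$-positive. Each new point has $O(k)$ placements, so $r_f(k)\le C^kk!$.

Averaging over $\xi\in\{\pm1\}^k$ writes $f$ in the form (\ref{CHAR}), with
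$W_{uv}=\xi_u\xi_vs_T(u,v)$. Let $T$ have $k$ leaves and all inner degrees
$6$. We claim that no other $[k]$-tree has the same two-graph, so that the
terms of $T$ do not cancel. Root $T$ at a leaf, and join two other leaves if
they form an odd triple with the root. In any tree, the leaves below a node
form a module of this graph (a set whose members have the same neighbors
outside it). For $T$ the graph is an iterated substitution of pentagons, and
since the pentagon has no nontrivial module, there are no other modules.
Another tree with this two-graph is therefore a contraction of $T$. As
degrees are at most $6$, it has the same shape as $T$, and the odd triples
determine its injections.

For $k=4m+2$, the trees whose $m$ inner nodes form a path now give
$r_f(k)\ge k!/(2\cdot720^m)$. By Theorem \ref{EASY}, $f$ does not come from a
cluster model.
\end{example}

\section{Proof of Theorem \ref{MAIN}}

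\subsection{The algebra of graphs and its colors}

Let $f$ be multiplicative and $2$-positive. If $f(K_1)=0$, then the row of
$K_1$ in $M(f,1)$ vanishes, and $f=\hom(.,H)$ with $H$ empty. Otherwise
$f(K_1)>0$, and after dividing $f(G)$ by $f(K_1)^{|V(G)|}$ we may assume
$f(K_1)=1$. Then isolated nodes do not affect $f$, so $r_f$ is nondecreasing.
In particular, either hypothesis of the theorem implies $r_f(2)<\infty$.
This is the only assumption on ranks that we make until the last step.

As in \cite{FLS}, consider the linear combinations of graphs with some nodes
labeled by distinct elements of an infinite set. We take complex
coefficients. Let $\QQ$ be the quotient of this algebra by the ideal of all
$x$ such that $f(xy)=0$ for every $y$. For a finite set $S$ of labels, the
graphs with labels in $S$ span a subalgebra $\QQ_S$ of dimension $r_f(|S|)$,
on which the form $f(xy)$ is nondegenerate. We have $\QQ_\emptyset=\C$.

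Write $\int x\,dv$ for the result of erasing the label $v$. This is well
defined on $\QQ$, since $f(y\int x\,dv)=f(x\int y\,dv)$. Integrations commute
and preserve $f$, and factors not involving $v$ can be taken outside the
integral. Integrating over all labels of $x$ gives $f(x)$.

If $M(f,|S|)$ is positive semidefinite of finite rank, then multiplications
by graphs are commuting self-adjoint operators on $\QQ_S$. So $\QQ_S$ has a
basis of orthogonal idempotents, called {\it basic}. The value of $f$ on each
of them is positive, and graphs have real coordinates in this basis.

This applies when $|S|\le2$. The basic idempotents on one label are the
{\it node colors}, and those on an ordered pair of labels are the
{\it colors}. A color $c$ determines the node colors of its ends, and the
color $c\T$ of the reversed pair. It also has a real {\it weight}, the
coefficient of $c$ in the single edge.

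A {\it colored set} $A$ has a node color on each point and a color $c(u,v)$
on each ordered pair of distinct points, consistently with these rules. If
$A$ is finite, use its points as labels, and let $e_A\in\QQ$ be the product
of all its colors and node colors. Call $A$ {\it admissible} if $e_A\ne0$.
Subsets of admissible sets are admissible. On a fixed set of points, the
$e_A$ are orthogonal idempotents with sum $1$. Hence
\begin{equation}\label{COUNT}
r_f(k)\ \ge\ \text{the number of admissible colorings of }[k].
\end{equation}

\begin{claim}\label{GLUE}
If two admissible sets meet in at most two points and agree there, then their
union has an admissible coloring extending both.
\end{claim}

Indeed, let $A_1\cap A_2=S$. Then $e_S$ is a basic idempotent of $\QQ_S$.
Choose $y_j\in\QQ_{A_j}$ with $f(e_{A_j}y_j)\ne0$. The integral of
$e_{A_j}y_j$ over $A_j\setminus S$ lies in $e_S\QQ_S$, so it is
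$\lambda_je_S$ with $\lambda_j\ne0$. Thus
$f(e_{A_1}y_1e_{A_2}y_2)=\lambda_1\lambda_2f(e_S)\ne0$, and
$e_{A_1}e_{A_2}\ne0$.

\begin{claim}\label{UNIV}
There is a countable colored set $U$, with automorphism group $\Gamma$, such
that

{\rm(i)} the finite subsets of $U$ are, up to isomorphism, exactly the
admissible sets;

{\rm(ii)} $\Gamma$ is transitive on the points of each node color and on the
ordered pairs of each color;

{\rm(iii)} the stabilizer of a point $u$ has only infinite orbits on
$U\setminus\{u\}$.
\end{claim}

We use the standard construction of existentially closed structures. A
countable colored set is admissible if its finite subsets are. Call an
admissible $N$ {\it closed} if, for every admissible $N'\supseteq N$, every
finite $A\subseteq N'$ has an embedding into $N$ fixing $A\cap N$ pointwise.
Every admissible set lies in a closed one: go through the countably many
finite extensions of finite subsets, realize each one if this is still
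possible, and repeat the process infinitely often. An increasing union of
closed sets is closed.

By compactness, two admissible sets that agree on their intersection $N_0$
have a common admissible extension to their union if $|N_0|\le2$ (by Claim
\ref{GLUE}), or if $N_0$ is closed (move a finite piece of one of them into
$N_0$). Now let $g$ be an isomorphism between two subsets of an admissible
$N$, which are closed or have at most two points. Gluing a copy of $N$ to $N$
along $g$, we extend $g$ to an embedding of $N$ into a closed
$N'\supseteq N$. If $N$ is closed, this extension is again an isomorphism
between closed sets.

Start from a closed set containing copies of all finite admissible sets,
which exists by Claim \ref{GLUE}. Build an increasing sequence of closed sets
by the step above, so that every isomorphism between subsets of size at most
$2$ is extended infinitely often, forwards and backwards in turn. The union
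$U$ is closed and satisfies (i) and (ii). Finally, glue a second copy of $U$
to $U$ at $u$. Since $U$ is closed, every color $c(u,v)$ also occurs with $v$
outside any given finite set. With (ii) this gives (iii), and the claim is
proved.

\medskip

By (ii), a $\Gamma$-invariant relation $\theta$ on distinct points is a set
of colors. So there are only finitely many such relations, and each gives an
idempotent $\theta(u,v)\in\QQ$. By (i), {\it a polynomial identity between
colors and node colors holds in $\QQ$ if it holds for their indicator
functions on all tuples of distinct points of $U$.} We use this without
further comment.

\subsection{Bounding the structure}

We show next that if the count in (\ref{COUNT}) is small, then $U$ is built
from nested equivalence relations. The shape of this answer is known from
Lachlan's work \cite{La} on monadically stable $\omega$-categorical
structures, and the transitivity in Claim \ref{GRID} is modeled on Baldwin
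and Shelah \cite{BS}. The connection with slow growth was developed by
Braunfeld \cite{Br} and, for labeled structures and hereditary graph classes,
by Bodor, Braunfeld and Hanson \cite{BBH}. The Bell numbers occur as a
threshold for hereditary classes in \cite{BBW}. We give a direct proof,
because $U$ is not known to be $\omega$-categorical and we need bounds for
each individual $k$.

A set $\theta$ of colors closed under reversal defines a simple graph on $U$.

\begin{claim}\label{TWO}
Suppose that for every $n\ge2$ this graph has an induced subgraph consisting
of an isolated node and a connected graph $F_n$, where $F_n$ has $n$ nodes
and at most two automorphisms. Then $r_f(k)\ge k!$ for all $k$.
\end{claim}

Indeed, put $F_1=K_1$. For $k\ge2$, the graphs $F_k$ and $F_{k-1}\cup K_1$
are not isomorphic, and each has at least $k!/2$ labelings.

\medskip

A {\it ladder} of length $N$ consists of distinct points
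$u_1,\dots,u_N,v_1,\dots,v_N$ such that, for some set $\theta$ of colors,
$c(u_i,v_j)\in\theta$ exactly when $i\le j$. We call $U$ {\it stable} if the
lengths of its ladders are bounded.

\begin{claim}\label{LADDER}
If $U$ is not stable, then $r_f(k)\ge k!$ for all $k$.
\end{claim}

By Ramsey's theorem, there are colors $a,b,x,y$ with $x\ne y$, and
arbitrarily long ladders in which
\[
c(u_i,u_j)=a,\quad c(v_i,v_j)=b,\quad c(u_i,v_j)=x,\quad c(u_j,v_i)=y
\qquad(i<j).
\]
A word in the letters $u,v$ describes an admissible set: its $i$-th letter
selects $u_i$ or $v_i$. We are done if we find words of every length whose
sets have no nontrivial automorphism.

If $a\ne a\T$ or $b\ne b\T$, a constant word will do. So assume that $a=a\T$
and $b=b\T$. If $x\ne x\T$, take $uvuv\dots$ and consider the digraph of
pairs of color $x$. For $y=x\T$ it is acyclic with a Hamiltonian path.
Otherwise its nodes are distinguished by their indegrees and outdegrees.

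Finally let $x=x\T$. Consider the graph of color $x$, or, if $a=b=x$, the
graph of colors $y,y\T$. After exchanging the letters and reversing the order
as necessary, we have the following situation. For $i\ne j$, $u_i$ is
adjacent to $v_j$ exactly when $i<j$. The $v_i$ are independent, and the
$u_i$ are independent or form a clique. A leading letter $v$ gives an
isolated node, so it remains to find the graphs $F_n$ of Claim \ref{TWO}.

If the $u_i$ are independent, take $uvuv\dots uv$ or $uuvuv\dots uv$
according to the parity of $n$. These graphs are connected and bipartite. In
the first, the degrees on each side are distinct. In the second, the sides
have different sizes, and within a side only the first two nodes have equal
degree. If the $u_i$ form a clique, take $uvuv\dots$. We can alternately
remove the unique dominating node and the unique isolated node until two
nodes remain. In each case there are at most two automorphisms, which proves
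the claim.

\medskip

Let $C$ be an infinite class of a $\Gamma$-invariant equivalence relation,
and let $\Gamma_C$ be its setwise stabilizer. An automorphism that maps one
point of $C$ into $C$ lies in $\Gamma_C$. So Claim \ref{UNIV}(ii) also holds
for $\Gamma_C$ acting on $C$, and there are only finitely many
$\Gamma_C$-invariant equivalence relations on $C$. Take the finest of those
with finitely many classes, and call its classes the {\it parts} of $C$.

The union of the finite parts is a finite invariant set, so it is empty by
Claim \ref{UNIV}(iii). Moreover, each part lies in a single orbit of any
subgroup of finite index in $\Gamma_C$. Indeed, such a subgroup contains a
normal subgroup of finite index, whose orbits form a finite invariant
partition.

\begin{claim}\label{GENERIC}
Let $U$ be stable. There are unique colors $\gamma(P,P')$, for parts $P,P'$
of $C$, with the following property. For every part $P$ and finite
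$F\subseteq C$, infinitely many $u\in P$ satisfy $c(u,v)=\gamma(P,P')$ for
all $P'$ and all $v\in F\cap P'$. Furthermore,
$\gamma(P',P)=\gamma(P,P')\T$.
\end{claim}

Let $K$ be the set of functions $\tau$ from $C$ to the colors that agree on
each finite set with $c(u,.)$ for infinitely many $u\in P$. It is nonempty,
and compact in the product topology.

We use a theorem of Erd\H{o}s and Makkai \cite{EM}: given an uncountable
family of subsets of a countable set, there are members $S_1,S_2,\dots$ and
points $v_1,v_2,\dots$ such that either $v_j\in S_i\Leftrightarrow i<j$ for
all $i\ne j$, or $v_j\in S_i\Leftrightarrow i>j$ for all $i\ne j$. If $K$
were uncountable, this would apply to the sets $\tau^{-1}(c)$ for some color
$c$. Approximating the functions $\tau$ by points of $P$ would then give
arbitrarily long ladders.

So $K$ is countable and compact, and it has a last nonempty Cantor--Bendixson
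derivative, which is finite. This finite set is invariant under the
stabilizer of $P$. Hence some $\tau\in K$ is fixed by a subgroup of finite
index in $\Gamma_C$, and is therefore constant on each part $P'$. Let
$\gamma(P,P')$ be its value there.

Now choose $u_1\in P$, $v_1\in P'$, $u_2\in P,\dots$ in turn, each with the
prescribed colors to all earlier points. Then $c(u_i,v_j)$ is
$\gamma(P',P)\T$ for $i\le j$, and $\gamma(P,P')$ for $i>j$. By stability
these colors agree. This holds for any valid choices on the two sides, so it
proves uniqueness as well.

\medskip

Call distinct points $u\in P$, $v\in P'$ {\it linked} if
$c(u,v)\ne\gamma(P,P')$. This relation is symmetric and $\Gamma_C$-invariant,
so within $C$ it is given by a set of colors.

\begin{claim}\label{GRID}
Let $U$ be stable, and suppose that the graph of links on $C$ is not a
disjoint union of cliques. Then $r_f(k)\ge k!$ for all $k$, and
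$r_f(k)\ge k^{(2-o(1))k}$.
\end{claim}

Some unlinked pair in some $P\times P'$ has a common neighbor. All unlinked
pairs in $P\times P'$ have the same color, so all of them do. By Claim
\ref{GENERIC} we can choose distinct, pairwise unlinked points
$x_1,x_2,\ldots\in P$ and $z_1,z_2,\ldots\in P'$ so that each point of $C$ is
linked to only finitely many of them. For $i<j$, let $y_{ij}$ be a common
neighbor of $x_i$ and $z_j$.

By Ramsey's theorem we may assume that the links from $y_{ij}$ to $x_l$ and
to $z_l$, for $l\ne i,j$, depend only on the order of $i,j,l$. We may also
assume that the pairs $y_{ij},y_{i'j'}$ with $i<i'<j<j'$ are all linked or
all unlinked. For $l>j$, the point $y_{ij}$ is not linked to $x_l$, by the
choice of the $x_l$. The same holds for $i<l<j$, since otherwise the points
$x_{2l}$ and $y_{1,2j+1}$ form ladders. It then holds for $l<i$, since
otherwise the points $x_{2l}$ and $y_{2i+1,N}$ form long ladders for large
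$N$. The same argument applies to $z_l$.

Take $i\le n<j\le2n$, and subtract $n$ from the indices $j$. We obtain points
$x_i,z_j,y_{ij}$ $(i,j\in[n])$ such that $y_{ij}$ is linked to $x_i$, to
$z_j$, and to no other $x_l$ or $z_l$. Put the first $2n$ labels on the $x_i$
and $z_j$, and the others on distinct points $y_{ij}$. By (\ref{COUNT}),
$r_f(k)\ge(n^2)_{k-2n}$. For $n=\lfloor k/\log k\rfloor$ this is
$k^{(2-o(1))k}$.

For the bound $k!$, let $n$ be large and consider the path
\[
y_{11},\ z_1,\ y_{21},\ x_2,\ y_{22},\ z_2,\ y_{32},\ x_3,\ \dots
\]
The pairs of $y$'s more than two steps apart are all linked or all unlinked.
If they are unlinked, then a shortest path between the two ends, within this
set of points, is a long induced path, and Claim \ref{TWO} applies.

Suppose that they are linked. For $m\ge7$, let $F_m$ be induced by the first
$m$ points of the path. Its nodes of degree at least $3$ are exactly the
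$y$'s, so every automorphism preserves the path. For $2\le m\le6$, take the
first $m$ points of $x_1,y_{11},y_{22},x_2,y_{33},z_1$. These induce a path
or a triangle with pendant nodes, with two automorphisms in each case. A
point $x_l$ with large $l$ is isolated from $F_m$, so Claim \ref{TWO} applies
again. This proves the claim.

\medskip

A {\it hierarchy of depth $d$} consists of $\Gamma$-invariant equivalence
relations
\[
U\times U=\eps_0\supseteq\dots\supseteq\eps_d,\qquad
\phi_0\supseteq\dots\supseteq\phi_d,
\]
all of whose classes are infinite, with the two properties below. We call the
classes of $\eps_i$ and $\phi_i$ {\it $i$-blocks} and {\it $i$-parts}, and
let $\eps_{d+1}$ be equality.

\smallskip

(H1) Each $i$-block is a union of finitely many $i$-parts.

\smallskip

(H2) The color of a pair $(u,v)\in\eps_i\setminus\eps_{i+1}$ depends only on
the $i$-parts containing $u$ and $v$.

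\begin{claim}\label{HIER}
Let $U$ be stable, and suppose that for every $C$ as above the links form a
disjoint union of cliques. Then $U$ has a hierarchy with $\eps_d=\phi_d$.
\end{claim}

Given $\eps_i$, let the $i$-parts be the parts of the $i$-blocks. A part lies
in one orbit, so either all or none of its points have links. As
$(i+1)$-blocks take the cliques with at least two points, and the parts
without links. They form an invariant partition by the uniqueness of
$\gamma$, and they are infinite by Claim \ref{UNIV}(iii). Pairs in
$\eps_i\setminus\eps_{i+1}$ are unlinked, which gives (H2). On an
$(i+1)$-block, $\phi_i$ is an invariant equivalence relation with finitely
many classes, so $\phi_{i+1}\subseteq\phi_i$.

There are finitely many invariant relations, so at some level $d$ no block is
split. By Claim \ref{GENERIC}, no clique contains a whole part. Hence each
$d$-block is a single part without links, and (H2) also holds for $i=d$.

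\subsection{Constructing the model}

Fix any hierarchy. For distinct labels $u,v$ we have the idempotents
$\eps_i(u,v)$ and $\phi_i(u,v)$, with $\eps_{d+1}(u,v)=0$. A {\it positive
function} of $v$ is a linear combination of all node colors of $v$ with
positive coefficients; it is invertible in $\QQ$. If a color $c$ starts at
the node color $p$, then $\int c(v,w)\,dw=(f(c)/f(p))\,p(v)$. So the masses
\[
m_i(v)=\int\phi_i(v,w)\,dw,\qquad \ell_i(v)=\int\eps_i(v,w)\,dw
\qquad(i\le d)
\]
are positive functions. Integrating
$\phi_i(u,v)\phi_i(u,w)=\phi_i(u,v)\phi_i(v,w)$ over $w$ shows that $m_i$ is
constant on $i$-parts. Similarly, $\ell_i$ is constant on $i$-blocks.

The group may permute the parts of a block, so we have to name them by extra
labels. The main point is that positivity survives this step. Fix $i$ and a
number $q$ such that some $i$-block has exactly $q$ parts. Take labels
$S=\{s_1,\dots,s_q\}$ and a disjoint set $X$ of labels. Let
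$h_X\in\QQ_{S\cup X}$ be the indicator of the following condition:
$S\cup X$ lies in one $i$-block, this block has $q$ parts, and the $s_a$ lie
in distinct parts. For $X\ne\emptyset$, let $g_X\in\QQ_X$ indicate that $X$
lies in one $i$-block with $q$ parts. Both are polynomials in the colors and
node colors, by Claim \ref{UNIV}(ii).

\begin{claim}\label{FRAME}
There is a positive function $\kappa$ such that
$\int h_X\,dS=\kappa(v)g_X$ for $v\in X$.
\end{claim}

Indeed, let $n(v)=\int\eps_i(v,w)/m_i(w)\,dw$. From
$h_v\eps_i(v,w)=h_v\sum_a\phi_i(s_a,w)$ we get $h_vn(v)=qh_v$. Thus $n$ has
the value $q$ on every node color occurring in a block with $q$ parts. We
have
\[
h_X=g_X\prod_{a=1}^q\Bigl(\eps_i(v,s_a)-\sum_{b<a}\phi_i(s_b,s_a)\Bigr).
\]
Dividing by $\prod_am_i(s_a)$ and integrating over $s_q,\dots,s_1$ in this
order gives $q!\,g_X$. Wherever $h_X=1$, the number $\prod_am_i(s_a)$ is the
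product of the masses of all parts of the block of $v$. This is positive and
depends only on the node color of $v$, so the claim follows.

\medskip

Let $\AA_X$ consist of those $y\in h_X\QQ_{S\cup X}$ that depend on each
$s_a$ only through its part. Formally, we require
$\phi_i(s_a,s')(y-y')=0$ whenever $y'$ arises from $y$ by renaming $s_a$ as a
new label $s'$. This is an algebra with unit $h_X$. The permutations of $S$
act on it and preserve $f$. Integration over $v\in X$ maps $\AA_X$ into
$\AA_{X\setminus\{v\}}$.

\begin{claim}\label{POS}
For $|X|\le2$, the algebra $\AA_X$ has a finite basis of orthogonal
idempotents. For $1\le|X|\le2$, $f$ is positive on its nonzero idempotents.
\end{claim}

First let $v\in X$. Take a second copy $S'$ of $S$, and mark copies of
elements by primes. Wherever $h_Xh'_X=1$, the sets $S$ and $S'$ represent the
same parts in some order. So if $y\in\AA_X$ is {\it symmetric}, that is,
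fixed by all permutations of $S$, then $h_Xy'=h'_Xy$. Integration over $S'$
gives
\[
h_X\int y\,dS=\kappa(v)\,y.
\]
Hence the symmetric elements are spanned by the orthogonal idempotents
$h_Xc$, where $c$ is a basic idempotent of $\QQ_X$ with $g_Xc=c$. For these,
$f(h_Xc)=f(\kappa c)>0$.

Next let $y\in\AA_X$ be nilpotent, and let $z\in h_X\QQ_{S\cup X}$. The
average
\[
\bar z=\int z'\prod_a\frac{\phi_i(s_a,s'_a)}{m_i(s'_a)}\,dS'
\]
lies in $\AA_X$. In $y\bar z$ we may replace $y$ by $y'$ under the integral,
and integrating over $S$ then shows that $f(y\bar z)=f(yz)$. The sum of the
images of $y\bar z$ under all permutations of $S$ is symmetric and nilpotent,
hence zero. So $f(yz)=0$ for all $z$, which means that $y=0$.

Every $y\in\AA_X$ is a root of $\prod_\pi(T-\pi y)$, where $\pi$ ranges over
the permutations of $S$. The coefficients of this polynomial are symmetric.
If the symmetric elements have dimension $N$, it follows that $y$ is a root
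of a monic complex polynomial of degree $Nq!$. As there are no nonzero
nilpotents, $y$ is a linear combination of idempotents. The degree bound also
limits the size of any family of nonzero orthogonal idempotents. This gives
the finite basis. The permutations of $S$ permute this basis, and the sum of
an orbit is a nonzero symmetric idempotent. So $f$ is positive on the basis.

Finally, $y\mapsto yh_v$ embeds $\AA_\emptyset$ in $\AA_{\{v\}}$, because
$\int yh_v\,dv=y\,\ell_i(s_1)$. This proves the claim.

\medskip

In the next claim, we regard a graph $G$ as an element of $\QQ$ by using its
node set $V$ as a set of new labels.

\begin{claim}\label{BUILD}
For every basic idempotent $e$ of $\AA_\emptyset$ there are a cluster model
$Z$ of depth $d-i$ and a map $\lambda$ from its states to $[q]$ such that,
for all $G$ and $\tau:V\to[q]$,
\begin{equation}\label{GOAL}
e\int G\prod_{u\in V}\phi_i(u,s_{\tau(u)})\,dV
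=\Bigl(\sum_{\sigma:\ \lambda\sigma=\tau}Z(G,\sigma)\Bigr)e.
\end{equation}
\end{claim}

Write $\eps=\eps_{i+1}$. We begin with the edge weights. For $a,b\in[q]$ and
a color $c$ not in $\eps$, consider the idempotent
\[
e\,\phi_i(u,s_a)\phi_i(v,s_b)c(u,v)\in\AA_{\{u,v\}}.
\]
If it is nonzero, then by Claim \ref{POS} its integral over $u,v$ is a
nonzero multiple of $e$. Suppose that this happens for two colors. Then the
product of the two idempotents, taken on disjoint pairs of labels, has a
nonzero integral. But this product is zero by (H2). So there is at most one
such color. Let $\beta_{ab}=\beta_{ba}$ be its weight, or $0$ if there is
none. After multiplication by $e\,\phi_i(u,s_a)\phi_i(v,s_b)(1-\eps(u,v))$,
an edge $uv$ can be replaced by the number $\beta_{ab}$.

We proceed by downward induction on $i$. If $i=d$, then $\eps(u,v)=0$.
Moreover, $e\,m_d(s_a)\in e\AA_\emptyset$ equals $\alpha_ae$, where
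$\alpha_a$ is a value of $m_d$ and hence positive. So (\ref{GOAL}) holds for
the weighted graph $(\alpha,\beta)$ on $[q]$.

Let $i<d$. The elements $y(v)\in e\AA_{\{v\}}$ with
$\eps(u,v)y(u)=\eps(u,v)y(v)$ form a subalgebra $\BB$ with unit $eh_v$. Let
$x_1(v),\dots,x_m(v)$ be its basic idempotents; they describe the types of
$(i+1)$-blocks. Since $eh_v\ell_{i+1}(v)\in\BB$, we have
$x_j\ell_{i+1}=\omega_jx_j$ with $\omega_j>0$. Thus
\begin{equation}\label{MULT}
\int x_j(v)\eps(u,v)\,dv=\omega_jx_j(u),\qquad
\int x_j(v)\,dv=t_j\omega_je,
\end{equation}
where the second equation defines $t_j\in\C$. By Claim \ref{POS},
$f(x_j)>0$ and
\[
0\le f\bigl(x_j(u)x_j(v)(1-\eps(u,v))\bigr)=(t_j-1)\,\omega_jf(x_j).
\]
So $t_j$ is real and $t_j\ge1$.

Next we find the model inside a block of type $j$. The element
\[
w(G,\tau;v)=eh_v\int G\prod_{u\in V}\phi_i(u,s_{\tau(u)})\eps(u,v)\,dV
\]
lies in $\BB$, so it equals $\sum_jW_j(G,\tau)x_j(v)$ for some numbers
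$W_j(G,\tau)$. Use stars for the objects of level $i+1$, on new labels. By
Claim \ref{FRAME}, $x_j(v)h_v^*\ne0$ for some $q^*$. Hence there are a basic
idempotent $e^*$ of $\AA^*_\emptyset$ and a map $\rho:[q^*]\to[q]$ such that
\[
y=x_j(v)\,h_v^*\,e^*\prod_{b}\phi_i(s_b^*,s_{\rho(b)})\ne0.
\]
Since $\phi_{i+1}\subseteq\phi_i$,
\[
y\,\phi_i(u,s_a)\eps(u,v)=y\sum_{b:\ \rho(b)=a}\phi_{i+1}(u,s_b^*).
\]
Let $Z_j$ and $\lambda^*$ be given by the induction hypothesis for $e^*$, and
put $\lambda=\rho\lambda^*$ on the states of $Z_j$. Computing
$y\,w(G,\tau;v)$ in two ways gives
\begin{equation}\label{INSIDE}
W_j(G,\tau)=\sum_{\sigma:\ \lambda\sigma=\tau}Z_j(G,\sigma).
\end{equation}

Now split the integral in (\ref{GOAL}) according to the partition
$\Pi=\{V_1,\dots,V_n\}$ that $\eps$ induces on $V$. In the term of $\Pi$,
each edge $uv\in\delta(\Pi)$ can be replaced by $\beta_{\tau(u)\tau(v)}$.
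Choose $u_l\in V_l$ and new labels $v_l$, and insert the factors
$1=\int\eps(u_l,v_l)/\ell_{i+1}(v_l)\,dv_l$. The indicator of $\Pi$, times
$\prod_l\eps(u_l,v_l)$, is
\[
\prod_l\prod_{u\in V_l}\eps(u,v_l)\ \prod_{l<l'}(1-\eps(v_l,v_{l'})).
\]
We integrate over $V$ first. Apart from the factors $\beta$, the term of
$\Pi$ becomes
\[
\int\prod_l\frac{w(G[V_l],\tau|_{V_l};v_l)}{\ell_{i+1}(v_l)}
\prod_{l<l'}(1-\eps(v_l,v_{l'}))\,dv_1\dots dv_n .
\]
If $v_1,\dots,v_{n-1}$ lie in distinct $(i+1)$-blocks, then
$\prod_{l<n}(1-\eps(v_l,v_n))=1-\sum_{l<n}\eps(v_l,v_n)$. So (\ref{MULT}) and
induction on $n$ give
\[
\int\prod_l\frac{x_{j_l}(v_l)}{\omega_{j_l}}
\prod_{l<l'}(1-\eps(v_l,v_{l'}))\,dv_1\dots dv_n=\prod_j(t_j)_{n_j}\,e,
\]
where $n_j$ is the number of $l$ with $j_l=j$. Together with (\ref{INSIDE})
and (\ref{MODEL}), this proves (\ref{GOAL}). The model $Z$ is formed from the
$Z_j$ with multiplicities $t_j$, and has weight
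$\beta_{\lambda(a)\lambda(b)}$ between states $a$ and $b$.

\medskip

For $i=0$ we have $e\sum_a\phi_0(u,s_a)=e$. Summing (\ref{GOAL}) over $\tau$
therefore gives $f(G)e=\sum_\sigma Z(G,\sigma)e$, and we obtain:

\begin{claim}\label{FINAL}
If $U$ has a hierarchy of depth $d$, then $f$ is the partition function of a
cluster model of depth $d$. For $d=0$, the number of states is the number of
parts.
\end{claim}

Suppose now that $r_f(k)<k!$ for some $k$. By Claims \ref{LADDER}, \ref{GRID}
and \ref{HIER}, there is a hierarchy with $\eps_d=\phi_d$. Claim \ref{FINAL}
gives (b).

If $r_f(k)<B_k$, then this still applies, since $B_k\le k!$. Let
$q\le\infty$ be the number of $d$-blocks. These blocks are infinite, so every
partition of $[n]$ into at most $q$ classes is induced by $\eps_d$ on some
$n$ distinct points. By (\ref{COUNT}) it follows that $q<k$, and that
$r_f(n)\ge q^n/q!$ for all $n$. Each $d$-block lies in a single part on every
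level, so by (H2) the color of a pair depends only on the $d$-blocks of its
points. Thus the $d$-blocks are the parts of a hierarchy of depth $0$. By
Claim \ref{FINAL}, $f=\hom(.,H)$ for a weighted graph $H$ with $q$ nodes.
This proves (a), together with the stated bound on the size of $H$.

\section{Extension: positivity on five nodes}

We prove Theorem \ref{FIVE}. We may assume that $f(K_1)=1$ and
$r_f(5)<\infty$, so that basic idempotents exist on up to five labels. If $U$
is stable, the theorem follows from Claims \ref{GRID}, \ref{HIER} and
\ref{FINAL}. So suppose that there are arbitrarily long ladders
$A=\{u_i,v_i\}$, for a set $\theta$ of colors.

For each $4$-set $I$ of points $u_i$, choose a basic idempotent
$p_I\in\QQ_I$ so that $e_A\prod_Ip_I\ne0$. By Ramsey's theorem, we may assume
that all $p_I$ are order-preserving copies of one idempotent $p$ on
$u_1,\dots,u_4$. For each triple in $I$, exactly one basic idempotent on that
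triple has a nonzero product with $p_I$. It does not depend on $I$, because
$\prod_Ip_I\ne0$. Every triple from $u_1,\dots,u_4$ is the initial triple of
a $4$-set ending in $u_5$. So the four triples of $p$ carry copies of the
same basic idempotent.

The {\it trace} of a point $v$ on a sequence of points $u_i$ is the $0$-$1$
word recording whether $c(u_i,v)\in\theta$. For a word $w$ of length $4$, let
$y_w$ indicate that $v$ has trace $w$ on $u_1,\dots,u_4$, and write
$p\int y_w\,dv=\lambda_wp$. The point $v_2$ shows that $p\,y_{1100}$ is a
nonzero idempotent on five labels, so $\lambda_{1100}>0$. Integrating the
indicator of the trace $100$, first on $u_1,u_2,u_3$ and then on
$u_1,u_3,u_4$, we get
\[
\lambda_{1000}+\lambda_{1001}=\lambda_{1000}+\lambda_{1100}.
\]
Hence $\lambda_{1001}>0$.

Take a new label $w_I$ for each $I$, and multiply $\prod_Ip_I$ by the
indicators that $w_I$ has trace $1001$ on $I$. The integral of this product
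over all $w_I$ is a nonzero multiple of $\prod_Ip_I$. So some admissible set
contains points $u_i$ and $w_I$ with all these traces.

By Ramsey's theorem once more, we can keep an arbitrarily large number $n$ of
the $u_i$ so that the letter of $w_I$ at $u_l$ depends only on the position
of $u_l$ relative to $I$. Then the trace of $w_I$ on $u_1,\dots,u_n$ changes
its letter at most $8$ times. For $I=\{u_i,u_{i+1},u_j,u_{j+1}\}$ with
$i+2\le j$, it changes after the positions $i$ and $j$. So there are at least
$N=\lceil\binom{n-2}2/28\rceil$ distinct traces. By (\ref{COUNT}),
$r_f(k)\ge(N)_{k-n}$, and the choice $n=\lfloor k/\log k\rfloor$ proves the
theorem.

\medskip

Example \ref{TREES} shows that two labels are not enough in Theorem
\ref{FIVE}. We have not been able to decide whether three or four suffice.

\end{document}
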